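\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of scattering for gDNLS]{A short proof of optimal small data
scattering for the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Bai, Wu and Xue proved that small $H^s(\R)$ solutions, $\frac12\le s\le1$, of
\[
i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0
\]
are global and scatter when $\sigma\ge2$, and that solitary waves rule this out
when $0<\sigma<2$. We give short proofs of both results. The only product estimate
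we need is H\"older's inequality. We use no fractional Leibniz or chain rule, no
gauge transformation and no earlier local theory. The proof also gives scattering
in $H^s$ itself, and it requires smallness only in $H^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small solutions of the generalized derivative nonlinear
Schr\"odinger equation (gDNLS)
\begin{equation}\label{gdnls}
\left\{\begin{aligned}
&i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad (t,x)\in\R\times\R,\\
&u(0,x)=\varphi(x),
\end{aligned}\right.
\end{equation}
where $u$ is complex valued and $\sigma>0$. The rescaling
$u\mapsto\lambda^{\frac1{2\sigma}}u(\lambda^2t,\lambda x)$ preserves both the
equation and the $\dot H^{s_c}$ norm of the data, with
$s_c=\frac12-\frac1{2\sigma}$.

For $\sigma=1$, the equation is gauge equivalent to the usual derivative
Schr\"odinger equation, which Takaoka \cite{Ta} solved locally in $H^{1/2}$. For
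other powers, local well-posedness is due to Hayashi and Ozawa \cite{HO} in $H^1$
when $\sigma\ge1$, to Hao \cite{Hao} in $H^{1/2}$ when $\sigma\ge\frac52$, and to
Santos \cite{Sa} for small data in $H^{1/2}$ when $\sigma>1$. Polynomial
nonlinearities with derivatives were treated by Kenig, Ponce and Vega
\cite{KPV93a,KPV94} and by Pornnopparath \cite{Po}. Molinet and Ribaud \cite{MR}
constructed small global solutions of the closely related generalized
Benjamin--Ono equation.

Bai, Wu and Xue \cite{BWX} identified $\sigma=2$ as the threshold for small data
scattering in \eqref{gdnls}. Since then, Bai and Shen \cite{BS} have constructed
wave operators for integers $\sigma\ge3$, and Phan Van Tin \cite{Tin} has proved
scattering up to a gauge transformation for small $H^2$ data and $\sigma\ge3$.
Shan \cite{Sh} has used the estimates of \cite{BWX} to study pointwise decay.
We know of no other proof of the scattering theorem of \cite{BWX} in its full
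range. Our purpose is to give a simpler one.

The obstruction below the threshold comes from the solitary waves
$e^{i\omega t}\phi_{\omega,c}(x-ct)$, $c^2<4\omega$ (see \cite{LSS}), where
\begin{equation}\label{phi}
\begin{aligned}
\phi_{\omega,c}(x)&=\rho_{\omega,c}(x)\exp\Big(\frac{icx}2
-\frac i{2\sigma+2}\int_{-\infty}^x\rho_{\omega,c}^{2\sigma}(y)\dd y\Big),\\
\rho_{\omega,c}^{2\sigma}(x)&=\frac{(\sigma+1)(4\omega-c^2)}
{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}.
\end{aligned}
\end{equation}
These waves do not scatter. The first result, which is \cite[Theorem 1.1]{BWX},
tells us when they can be small.

\begin{thm}\label{thm:soliton}
The profiles \eqref{phi} have the following properties.
\begin{itemize}
\item[(1)] If $0<\sigma<2$ and $\omega>0$ is fixed, then
$\|\phi_{\omega,c}\|_{H^1}\to0$ as $c\to-2\sqrt\omega$.
\item[(2)] If $\sigma\ge2$, then
$\inf_{c^2<4\omega}\|\phi_{\omega,c}\|_{\dot H^{s_c}}>0$.
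\end{itemize}
\end{thm}

For the main result we keep the norm of \cite{BWX}. Fix any finite
$N_0\ge8\sigma-12$. With time restricted to an interval $I$, put
\begin{align*}
\|u\|_{X(I)}={}&\|u\|_{L^\infty_tH^s_x}+\|\partial_xu\|_{L^\infty_xL^2_t}
+\sup_{4\le q\le N_0}\|u\|_{L^q_xL^\infty_t}+\|u\|_{L^4_tL^\infty_x}\\
&+\|D^{s-\frac12}u\|_{L^4_xL^\infty_t}
+\|D^{s-\frac12}\partial_xu\|_{L^\infty_xL^2_t}
+\|D^{s-\frac12}u\|_{L^4_tL^\infty_x}.
\end{align*}
Solutions are understood in the sense of Duhamel's formula.

\begin{thm}\label{thm:main}
For every $\sigma\ge2$ there is $\delta_0=\delta_0(\sigma)>0$ with the following
property. Let $\frac12\le s\le1$, $\varphi\in H^s(\R)$ and
$\|\varphi\|_{H^{1/2}}\le\delta_0$. Then \eqref{gdnls} has a global solution
$u\in C(\R;H^s)$, and
\begin{equation}\label{mainbound}
\|u\|_{X(\R)}\lesssim\|\varphi\|_{H^s}.
\end{equation}
On any interval $I\ni0$, it is the only solution with finite $X(I)$ norm.
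Furthermore, there are unique $u_\pm\in H^s(\R)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\partial_x^2}u_\pm\|_{H^s}=0.
\]
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.2]{BWX}, where $\varphi$ is small in $H^s$ and the
convergence is in $H^{s'}$ for $s'<s$. The case $s'=s$ comes from dominated
convergence in $L^1_xL^2_t$, and could also be added to the original argument.
\end{remark}

The proof in \cite{BWX} starts from the local theory of \cite{Sa} and bootstraps
all seven terms of the $X$ norm. Most of the work is in the case $s>\frac12$. It
uses the mixed-norm fractional Leibniz and chain rules of \cite{KPV93b}, the
endpoint Kato--Ponce inequality of Bourgain and Li \cite{BL}, and interpolation
between mixed norms of fractional derivatives. We replace all of these by the
following two observations.

(1) \emph{One product estimate is enough.} H\"older's inequality bounds
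$(|u|^{2\sigma}-|v|^{2\sigma})g$, with the difference $u-v$ measured only in
$L^4_xL^\infty_t$ (Lemma \ref{lem:holder}). This solves the problem globally in
$H^{1/2}$ by contraction. When $v$ is a translate of $u$, the same inequality
controls the commutator $[D^{s-1/2},|u|^{2\sigma}]$, which is an integral of
differences.

(2) \emph{There is a quarter of a derivative to spare.} The $L^4_xL^\infty_t$
estimate costs only $\frac14$ of a derivative, while the contraction takes place
in $H^{1/2}$. Comparing $u$ with its translates, we find that
$u(\cdot+h)-u$ is $O(|h|^{s-1/4})$ in $L^4_xL^\infty_t$. The commutator integral
has weight $|h|^{-s-1/2}$, so it converges absolutely and no cancellation is
needed.

For Theorem \ref{thm:soliton}, the pointwise identity
$|\phi_{\omega,c}'|=\sqrt\omega\,|\phi_{\omega,c}|$ and one interpolation replace
the case distinction and the Fourier analysis of \cite{BWX}.

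Several ingredients are borrowed. Contraction in smoothing and maximal function
norms is the method of Kenig, Ponce and Vega \cite{KPV93a,KPV93b,KPV94}, and our
argument at $s=\frac12$ is of that standard kind. The choice of norms, and the
idea of splitting off two powers of $u$ in Lemma \ref{lem:holder}, are from
\cite{BWX}. The dyadic argument in Lemma \ref{lem:linear} is that of Christ and
Kiselev \cite{CK}; see \cite{MR,BP} for its use with such mixed norms, and
\cite{KT} for the related embedding of $V^2$ into $U^p$. Obtaining regularity from
Lipschitz dependence is an old idea, in the spirit of Tartar \cite{Tar}, and the
passage from second to first differences is Marchaud's \cite{Ma}. Our contribution
is to combine these through (1) and (2).

Section \ref{sec:prelim} contains the notation, the linear estimates and the
product estimate. Theorems \ref{thm:soliton} and \ref{thm:main} are proved in
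Sections \ref{sec:soliton} and \ref{sec:main}, respectively.

\section{Notation and Preliminary}\label{sec:prelim}

\subsection{Notation}

The operators $D^\beta$ and $U(t)=e^{it\partial_x^2}$ have symbols $|\xi|^\beta$
and $e^{-it\xi^2}$. Translations and differences act in $x$:
\[
\tau_hf(x)=f(x+h),\qquad \Delta_h=\tau_h-1.
\]
Mixed norms are taken over $\R\times\R$, and $\one_I$ is the indicator of a time
interval $I$. Implicit constants may depend on $\sigma$, $s$ and $N_0$, but every
smallness condition will depend on $\sigma$ alone.

For $\sigma\ge2$, put $p=4(2\sigma-3)\ge4$. We measure solutions and forcing terms
in the translation invariant norms
\begin{align*}
\|u\|_Y&=\|u\|_{L^4_tL^\infty_x}+\|u\|_{L^4_xL^\infty_t}+\|u\|_{L^p_xL^\infty_t}
+\|\partial_xu\|_{L^\infty_xL^2_t},\\
\|F\|_Z&=\|F\|_{L^1_tL^2_x}+\|F\|_{L^1_xL^2_t}.
\end{align*}
Finally, we write
\[
S(f,F)(t)=U(t)f-\int_0^tU(t-t')F(t')\dd t',
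\]
so that \eqref{gdnls} reads $u=S(\varphi,|u|^{2\sigma}\partial_xu)$.

\subsection{Preliminary}

We quote four classical estimates for the linear equation. They are the Strichartz
estimate \cite{Ca}, the maximal function estimate \cite{KR,KPV91}, and the
homogeneous and inhomogeneous smoothing estimates \cite{KPV91,KPV93a}.

\begin{lem}\label{lem:classical}
The following hold globally in time:
\begin{align}
\|U(t)f\|_{L^4_tL^\infty_x}&\lesssim\|f\|_{L^2},\label{str}\\
\|U(t)f\|_{L^4_xL^\infty_t}&\lesssim\|D^{1/4}f\|_{L^2},\label{max}\\
\|D^{1/2}U(t)f\|_{L^\infty_xL^2_t}&\lesssim\|f\|_{L^2},\label{sm}\\
\|\partial_xS(0,F)\|_{L^\infty_xL^2_t}&\lesssim\|F\|_{L^1_xL^2_t}.\label{sm2}
\end{align}
\end{lem}

The next lemma collects their consequences. The spare quarter of a derivative
appears in \eqref{quarter}.

\begin{lem}\label{lem:linear}
Let $f\in H^{1/2}$, $F\in Z$, $u=S(f,F)$ and $A=\|f\|_{H^{1/2}}+\|F\|_Z$. Then
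$U(-t)u(t)$ is continuous in $H^{1/2}$ and has limits in $H^{1/2}$ as
$t\to\pm\infty$. For $4\le q<\infty$ and $h\in\R$,
\begin{gather}
\|u\|_{L^\infty_tH^{1/2}_x}+\|u\|_{L^4_tL^\infty_x}
+\|\partial_xu\|_{L^\infty_xL^2_t}+\|u\|_{L^q_xL^\infty_t}\lesssim_qA,\label{lin}\\
\|\Delta_hu\|_{L^4_xL^\infty_t}\lesssim|h|^{1/4}A.\label{quarter}
\end{gather}
In particular, $\|u\|_Y\lesssim A$.
\end{lem}

\begin{proof}
Normalize $A=1$ and put $v(t)=U(-t)u(t)$. By unitarity and the dual of \eqref{sm},
\begin{equation}\label{incr}
\|v(t)-v(t')\|_{H^{1/2}}\lesssim\|\one_{(t',t]}F\|_Z,\qquad t'<t.
\end{equation}
This bounds $u$ in $L^\infty_tH^{1/2}_x$, and dominated convergence gives the
continuity of $v$ and its limits. The second term of \eqref{lin} is bounded by
\eqref{str} and Minkowski's inequality, and the third by \eqref{sm} and
\eqref{sm2}.

It remains to prove the maximal estimates. Let $P$ be one of the operators $1$,
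$|h|^{-1/4}\Delta_h$, or $D^\beta$ with $0<\beta<\frac14$. Each satisfies
$\|D^{1/4}Pg\|_{L^2}\le2\|g\|_{H^{1/2}}$. We claim that
\begin{equation}\label{Pu}
\|Pu\|_{L^4_xL^\infty_t}\lesssim1.
\end{equation}
If $F_1$ and $F_2$ are supported in disjoint time intervals, then the inner $L^2$
norms in $Z$ add in squares. The triangle inequality for $\R^2$-valued integrals
therefore gives $\|F_1\|_Z^2+\|F_2\|_Z^2\le\|F_1+F_2\|_Z^2$. Hence the continuous
nondecreasing function $\lambda(t)=\|\one_{(-\infty,t]}F\|_Z^2\in[0,1]$ satisfies,
by \eqref{incr},
\[
\|v(t)-v(t')\|_{H^{1/2}}\lesssim|\lambda(t)-\lambda(t')|^{1/2}.
\]
So $v=w\circ\lambda$, where $w:[0,1]\to H^{1/2}$ is bounded and
$\frac12$-H\"older with absolute constants (take $w$ constant beyond
$\lambda(+\infty)$). For $n\ge1$ and $0\le k<2^n$, let
\[
w_{n,k}=w((k+1)2^{-n})-w(k2^{-n}),\qquad\|w_{n,k}\|_{H^{1/2}}\lesssim2^{-n/2}.
\]
The binary expansion of $\lambda(t)$ writes $v(t)-w(0)$ as a series containing at
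most one $w_{n,k}$ for each $n$. Thus, almost everywhere,
\[
|Pu|\le|PU(t)w(0)|+\sum_{n\ge1}\Big(\sum_k|PU(t)w_{n,k}|^4\Big)^{1/4}.
\]
By \eqref{max}, the $L^4_xL^\infty_t$ norm of the right side is
$\lesssim1+\sum_n(2^n2^{-2n})^{1/4}\lesssim1$. This proves \eqref{Pu}.

The first two choices of $P$ give \eqref{lin} with $q=4$, and \eqref{quarter}. For
$q>4$, take $\beta=\frac14-\frac1q$. Then
$|u|\lesssim|x|^{\beta-1}*\|D^\beta u\|_{L^\infty_t}$, and the
Hardy--Littlewood--Sobolev inequality completes the proof.
\end{proof}

Here is our only product estimate. It is where the condition $\sigma\ge2$ enters.

\begin{lem}\label{lem:holder}
Let $\sigma\ge2$. For $u,v\in Y$ and $g\in L^\infty_xL^2_t$,
\begin{equation}\label{holder}
\big\|(|u|^{2\sigma}-|v|^{2\sigma})g\big\|_Z\lesssim
(\|u\|_Y+\|v\|_Y)^{2\sigma-1}\,\|u-v\|_{L^4_xL^\infty_t}\,\|g\|_{L^\infty_xL^2_t}.
\end{equation}
\end{lem}

\begin{proof}
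Put $W=|u|+|v|$ and $G=W^{2\sigma-3}|u-v||g|$. The function on the left is at most
$2\sigma W^2G$ in modulus, and H\"older's inequality gives
\begin{align*}
\|W^2G\|_Z&\le\big(\|W\|_{L^4_tL^\infty_x}^2+\|W\|_{L^4_xL^\infty_t}^2\big)
\|G\|_{L^2_{t,x}},\\
\|G\|_{L^2_{t,x}}&\le\|W\|_{L^p_xL^\infty_t}^{2\sigma-3}\,
\|u-v\|_{L^4_xL^\infty_t}\,\|g\|_{L^\infty_xL^2_t}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:soliton}}\label{sec:soliton}

Since $\phi_{\omega,c}(x)=\omega^{\frac1{4\sigma}}
\phi_{1,c/\sqrt\omega}(\sqrt\omega\,x)$, we may take $\omega=1$. Write $c=2b$,
$\kappa=\sqrt{1-b^2}$, $y=2\sigma\kappa x$ and $\phi=\phi_{1,c}$. Then \eqref{phi}
gives
\[
|\phi|^{2\sigma}=\frac{2(\sigma+1)\kappa^2}{\cosh y-b}\le4(\sigma+1),\qquad
\frac{\phi'}{\phi}=\frac{-\kappa\sinh y+i(b\cosh y-1)}{\cosh y-b}.
\]
As $\kappa^2\sinh^2y+(b\cosh y-1)^2=(\cosh y-b)^2$, we have $|\phi'|=|\phi|$
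everywhere. Moreover,
\begin{equation}\label{mass}
\|\phi\|_{L^2}^2=C_\sigma\,\kappa^{\frac2\sigma-1}J(b),\qquad
J(b)=\int_\R(\cosh y-b)^{-1/\sigma}\dd y,
\end{equation}
where $J$ is positive, finite and increasing on $[-1,1)$.

If $\sigma<2$, then $\|\phi\|_{H^1}^2=2\|\phi\|_{L^2}^2\to0$ as $b\to-1$. This
is (1).

If $\sigma\ge2$, then $\|\phi\|_{L^2}^2\ge C_\sigma J(-1)$, because $\kappa\le1$.
The profile equation $\phi''=\phi+i(c-|\phi|^{2\sigma})\phi'$ shows that
$|\phi''|\le(4\sigma+7)|\phi|$. Interpolating with $\theta=1/(2-s_c)$, we obtain
\[
\|\phi\|_{L^2}=\|\phi'\|_{L^2}
\le\|\phi\|_{\dot H^{s_c}}^{\theta}\|\phi''\|_{L^2}^{1-\theta}
\lesssim\|\phi\|_{\dot H^{s_c}}^{\theta}\|\phi\|_{L^2}^{1-\theta}.
\]
Hence $\|\phi\|_{\dot H^{s_c}}\gtrsim\|\phi\|_{L^2}\gtrsim1$, which is (2).\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first solve the problem in $H^{1/2}$, taking the nonlinear term as the unknown.
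Then we estimate the differences of this solution, and integrate them to reach
$H^s$. Throughout, $\alpha=s-\frac12\in[0,\frac12]$.

\subsection{Estimates in $H^{1/2}$}\label{sec:half}

Define
\[
\Psi(f,F)=|v|^{2\sigma}\partial_xv,\qquad\text{where }v=S(f,F).
\]
We apply \eqref{holder} to both terms on the right of
\[
|v|^{2\sigma}\partial_xv-|\tilde v|^{2\sigma}\partial_x\tilde v
=|v|^{2\sigma}\partial_x(v-\tilde v)
+(|v|^{2\sigma}-|\tilde v|^{2\sigma})\partial_x\tilde v,
\]
and then use \eqref{lin}. If $f,\tilde f\in H^{1/2}$ and $F,\tilde F\in Z$ all have
norm at most $2\delta_0$, this yields the following bound with constant
$C\delta_0^{2\sigma}$, which we make at most $\frac12$:
\begin{equation}\label{contr}
\|\Psi(f,F)-\Psi(\tilde f,\tilde F)\|_Z
\le\tfrac12\big(\|f-\tilde f\|_{H^{1/2}}+\|F-\tilde F\|_Z\big).
\end{equation}
Since $\Psi(0,0)=0$, the map $\Psi(\varphi,\cdot)$ is a contraction of the ball
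$\|F\|_Z\le2\delta_0$ into itself. From now on $F$ is its fixed point and
$u=S(\varphi,F)$. Then $F=|u|^{2\sigma}\partial_xu$, so $u$ is a global solution.
By \eqref{contr} and \eqref{lin},
\begin{equation}\label{small}
\|F\|_Z\le\|\varphi\|_{H^{1/2}},\qquad\|u\|_Y\lesssim\|\varphi\|_{H^{1/2}}\le\delta_0.
\end{equation}

For uniqueness, let $\tilde u$ be a solution with the same data and finite
$X([0,T])$ norm; negative times are treated alike. Since $p\le N_0$, \eqref{holder}
shows that $\tilde F_t=\one_{[0,t]}|\tilde u|^{2\sigma}\partial_x\tilde u$ lies in
$Z$ for $0\le t\le T$. Both $\tilde F_t$ and $F_t=\one_{[0,t]}F$ are fixed points of
$\one_{[0,t]}\Psi(\varphi,\cdot)$. So whenever $\|\tilde F_t\|_Z\le2\delta_0$,
\eqref{contr} gives $\tilde F_t=F_t$, and hence $\|\tilde F_t\|_Z\le\delta_0$. As
$\|\tilde F_t\|_Z$ is continuous in $t$ and vanishes at $t=0$, it never exceeds
$\delta_0$. Thus $\tilde F_T=F_T$, and $\tilde u=u$ on $[0,T]$.

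For $s=\frac12$, Lemma \ref{lem:linear} now gives the whole theorem. In the next two
subsections we assume $0<\alpha\le\frac12$.

\subsection{Estimates on $\|\Delta_hu\|_{L^4_xL^\infty_t}$}

Put $m(h)=\|\Delta_hu\|_{L^4_xL^\infty_t}$. We show that
\begin{equation}\label{modulus}
m(h)\lesssim\min\{1,|h|^{\alpha+\frac14}\}\,\|\varphi\|_{H^s}.
\end{equation}
The uniform bound follows from \eqref{small}. By translation invariance,
$\tau_hF=\Psi(\tau_h\varphi,\tau_hF)$. Hence \eqref{contr} gives
\[
\|\Delta_hF\|_Z\le\|\Delta_h\varphi\|_{H^{1/2}}\le2|h|^\alpha\|\varphi\|_{H^s}.
\]
Applying \eqref{quarter} to $\Delta_hu=S(\Delta_h\varphi,\Delta_hF)$, we get
\[
\|\Delta_h^2u\|_{L^4_xL^\infty_t}\lesssim|h|^{\alpha+\frac14}\|\varphi\|_{H^s}.
\]
Since $2\Delta_h=\Delta_{2h}-\Delta_h^2$, it follows that
$m(h)\le\frac12m(2h)+C|h|^{\alpha+\frac14}\|\varphi\|_{H^s}$. After $n$ iterations,
\[
m(h)\le2^{-n}m(2^nh)
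+C|h|^{\alpha+\frac14}\|\varphi\|_{H^s}\sum_{k=0}^{n-1}2^{-k(\frac34-\alpha)}.
\]
As $m$ is bounded and $\alpha<\frac34$, letting $n\to\infty$ proves \eqref{modulus}.

\subsection{Estimates on $D^{s-\frac12}u$}

Let $\mathrm d\mu=c_\alpha|h|^{-1-\alpha}\dd h$, with $c_\alpha>0$ chosen so that
$\int_\R(1-\cos h\xi)\dd\mu(h)=|\xi|^\alpha$. By \eqref{modulus},
\begin{equation}\label{integrable}
\int_\R m\dd\mu\lesssim\|\varphi\|_{H^s}.
\end{equation}
For $0<\varepsilon<R\le\infty$, put $E=\{\varepsilon<|h|<R\}$ and
\[
K=K_{\varepsilon,R}=-\int_E\Delta_h\dd\mu(h).
\]
This truncation of $D^\alpha$ has symbol
$\int_E(1-\cos h\xi)\dd\mu\in[0,|\xi|^\alpha]$. Since $\mu(E)<\infty$, it is bounded
on $H^{1/2}$, $Y$ and $Z$, and $Ku=S(K\varphi,KF)$.

Write $a=|u|^{2\sigma}$, so that $F=a\,\partial_xu$. Integrating the identity
$\Delta_hF=a\,\Delta_h\partial_xu+(\Delta_ha)\,\tau_h\partial_xu$ over $E$ gives
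\[
KF=a\,\partial_xKu-\int_E(\Delta_ha)\,\tau_h\partial_xu\dd\mu(h).
\]
Apply \eqref{holder} with $v=0$ to the first term, and with $v=\tau_hu$ to the
integrand. Together with \eqref{small} and \eqref{lin}, this gives
\begin{align*}
\|KF\|_Z&\le C\delta_0^{2\sigma}
\Big(\|\partial_xKu\|_{L^\infty_xL^2_t}+\int_Em\dd\mu\Big)\\
&\le C'\delta_0^{2\sigma}
\Big(\|K\varphi\|_{H^{1/2}}+\|KF\|_Z+\int_Em\dd\mu\Big),
\end{align*}
where $C'$ depends only on $\sigma$. We choose $\delta_0$ so that also
$C'\delta_0^{2\sigma}\le\frac12$. The finite quantity $\|KF\|_Z$ can then be
absorbed:
\begin{equation}\label{key}
\|K_{\varepsilon,R}F\|_Z\le\|K_{\varepsilon,R}\varphi\|_{H^{1/2}}
+\int_{\varepsilon<|h|<R}m\dd\mu.
\end{equation}

By $\varphi\in H^s$, \eqref{integrable} and dominated convergence, the right side of
\eqref{key} is always $\lesssim\|\varphi\|_{H^s}$, and it tends to $0$ as $R\to0$,
uniformly in $\varepsilon$. Since
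$K_{\varepsilon,\infty}-K_{R,\infty}=K_{\varepsilon,R}$, the family
$K_{\varepsilon,\infty}F$ converges in $Z$ as $\varepsilon\to0$. Call its limit
$F_\alpha$. We also have $K_{\varepsilon,\infty}\varphi\to D^\alpha\varphi$ in
$H^{1/2}$. Moreover, $K_{\varepsilon,\infty}u(t)\to D^\alpha u(t)$ in $L^2$, because
$u(t)\in H^{1/2}$ and $\alpha\le\frac12$. Passing to the limit in
$Ku=S(K\varphi,KF)$, we conclude that
\begin{equation}\label{final}
D^\alpha u=S(D^\alpha\varphi,F_\alpha),\qquad
\|D^\alpha\varphi\|_{H^{1/2}}+\|F_\alpha\|_Z\lesssim\|\varphi\|_{H^s}.
\end{equation}

\subsection{Global bound and scattering}

By \eqref{small} and \eqref{final}, Lemma \ref{lem:linear} applies to both $u$ and
$D^\alpha u$, with $A\lesssim\|\varphi\|_{H^s}$. Note that
$\|g\|_{H^s}\sim\|g\|_{H^{1/2}}+\|D^\alpha g\|_{H^{1/2}}$, and that the supremum over
$q\in[4,N_0]$ is controlled by its two endpoints. Thus \eqref{lin} bounds every term
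of $\|u\|_{X(\R)}$, which proves \eqref{mainbound}.

The same lemma shows that $U(-t)u(t)$ is continuous in $H^s$ and converges in $H^s$
as $t\to\pm\infty$. Let $u_\pm$ be the limits. Since $U(t)$ is unitary,
\[
\|u(t)-U(t)u_\pm\|_{H^s}=\|U(-t)u(t)-u_\pm\|_{H^s}\to0
\qquad\text{as }t\to\pm\infty.
\]
Any scattering state, even in $L^2$, must be the limit of $U(-t)u(t)$, so $u_\pm$
are unique. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
Continuous dependence follows as well. By \eqref{contr}, the map $\varphi\mapsto F$
is Lipschitz from the ball $\|\varphi\|_{H^{1/2}}\le\delta_0$ to $Z$. By
\eqref{modulus} and \eqref{key}, $K_{\varepsilon,\infty}F\to F_\alpha$ uniformly for
$\varphi$ in $H^s$-compact subsets of this ball. Hence $\varphi\mapsto F_\alpha$ is
continuous for the $H^s$ norm, and so is $\varphi\mapsto u\in X(\R)$.
\end{remark}

\end{document}
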